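\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\gnu}{\mathrm{gnu}}
\newcommand{\gnuFF}{\mathrm{gnu}_{\Phi}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Counting the groups of cubefree order: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
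Dietrich and Jefferies (2026) proved that the number $\gnu(n)$ of groups of cubefree order $n$ is given by an exact formula that needs only arithmetic with the prime factors of $n$ and fixed tables. We give a short proof of this result, with a simpler formula. Odd and even orders are treated together, and no classification of subgroups of $\GL_2(p)$ or of their normalisers is required. The same set-up shows that $\gnu(n)<n^2$ for every cubefree $n>1$, as conjectured by Blackburn, Neumann, and Venkataraman (2007).
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

\noindent Let $\gnu(n)$ be the number of groups of order $n$, up to isomorphism. For squarefree $n$, H\"older \cite{holder} proved in 1895 that
\begin{equation}\label{eq_holder}
\gnu(n)=\sum\nolimits_{\ell\mid n}\ \prod\nolimits_{q\mid (n/\ell)}\frac{q^{c(q)}-1}{q-1},
\end{equation}
where $q$ is prime and $c(q)$ counts the primes $p\mid \ell$ with $q\mid p-1$. For cubefree orders, the structure of the groups was described by Taunt \cite{taunt}, Dietrich-Eick \cite{cf}, and Qiao-Li \cite{cf2}. The results of \cite{cf} reduce their enumeration to counting conjugacy classes of subgroups in a direct product of groups $\GL_1(p)$ and $\GL_2(p)$. For a single factor, such counts appear in Eick \cite{eick} and Kumar-Venkataraman \cite{KV1}.

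The general problem was solved by Dietrich-Jefferies \cite[Theorem 4.11]{DJ}. Their formula is \emph{combinatorial} \cite[Definition 2.3]{DJ}: given the factorisation of $n$, it requires only arithmetic, fixed tables, tests for divisors of $n$, and tests of whether a prime power dividing $n$ divides $p\pm1$ for a prime $p\mid n$. Their proof lists canonical projections into each factor, determines their normalisers, and counts orbits of subdirect products. Even orders need two further analyses and a technical appendix.

The purpose of this paper is a short proof of that result, see Theorem \ref{thmD}. We start from the same published reduction \cite{cf} and use no result of \cite{DJ}. Our set-up also gives the three bounds of \cite{DJ} quickly, the first in a stronger form.

\begin{mainthm}\label{thmA}
Every cubefree $n>1$ satisfies $\gnu(n)<n^2$.
\end{mainthm}

This is \cite[Conjecture 21.16]{blackburn}. The previous bounds were $n^4$ for solvable groups \cite[Theorem~1.2]{KV2} and $n^{2+o(1)}$ in general \cite[Theorem A]{DJ}. The next two results are \cite[Theorems B and C]{DJ}, with an explicit exponent in the first.

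\begin{mainthm}\label{thmB}
Almost all cubefree $n$ satisfy $\gnu(n)\leq(\log n)^{O((\log\log n)^2)}$.
\end{mainthm}

\begin{mainthm}\label{thmC}
We have $\gnu(n)\geq n^{2-o(1)}$ along an infinite sequence of cubefree integers $n$.
\end{mainthm}

\subsection{The counting formula}\label{sec_formula}
As in \cite{DJ}, let $\gnuFF(n,\ell)$ count the solvable groups of order $n$ that are Frattini-free (have trivial Frattini subgroup) and whose socle has order $\ell$. Let $\mathcal{Q}(n)=\prod_{p^2\mid n}p$, and let $\mathcal{S}(n)$ consist of $1$ and the divisors of $n$ of the form $p(p^2-1)/2$ with $p>3$ prime.

Fix a cubefree $n$ and a divisor $\ell$, and write $n/\ell=2^t\nu$ with $\nu$ odd. Row $i$ of Table \ref{tab} defines a number $T_i$ as follows; the columns $E$ and $|\beta|$ are needed only in the proof.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.1}
\[\begin{array}{c|cc|ccc|cccc}
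i&E&|\beta|&k&s&b&b_{+,1}&b_{+,2}&b_{-,1}&b_{-,2}\\\hline
1&1&1&1&1&1&1&1&1&1\\
2&C_2&1&2&2&2&4&2&2&2\\
3&C_4&1&4&2&g&g^2&g&4&g\\
4&C_4&2&4&2&2&4&g&2&8/g\\
5&C_2^2&1&4&4&4&16&4&4&4\\
6&C_2^2&2&4&2&2&4&4&2&2\\
7&C_2^2&3&4&1&1&1&1&1&1
\end{array}\]
\caption{The constants for a prime $p$, where $g=\gcd(p-1,4)$. For $p=2$, the numbers $b$ and $b_{\sigma,j}$ are all $1$ instead.}\label{tab}
\end{table}

A \emph{labelling} $x$ gives each prime $p\mid\ell$ a label $x_p$. If $p^2\nmid\ell$, then $x_p=\ast$. If $p^2\mid\ell$, then $x_p$ is either $\ast$ or a pair $(\sigma,j)$ with $\sigma=\pm1$ and $1\leq j\leq 2s$. The weight of a label is
\[w_p(\ast)=\begin{cases}b&\text{if }p^2\nmid\ell,\\-b-k(s-1)&\text{if }p^2\mid\ell,\end{cases}
\qquad
w_p(\sigma,j)=\begin{cases}b_{\sigma,j}/2&\text{if }j\leq2,\\k/4&\text{if }j\geq3.\end{cases}\]
For a prime $q\mid\nu$ and $1\leq j\leq 2s$, put
\[r_j=|\{p\mid\ell : x_p=(\sigma,j)\text{ for some $\sigma$ with }q\mid p-\sigma\}|+\delta_{j,1}\,|\{p\mid\ell: q\mid p-1\}|,\]
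where $\delta$ is the Kronecker delta. Define $r_j'$ in the same way with $q^2$ in place of $q$. With $[r]=(q^r-1)/(q-1)$, set
\[N_q(x)=\begin{cases}\sum_j[r_j]&\text{if }q^2\nmid\nu,\\[3pt]
\sum_{j<j'}[r_j][r_{j'}]+\sum_j\Big(\frac{[r_j][r_j-1]}{q+1}+q^{r_j-1}[r_j']\Big)&\text{if }q^2\mid\nu.\end{cases}\]
Finally, summing over all labellings, let
\[T_i=\sum\nolimits_x\ \prod\nolimits_{p\mid\ell}w_p(x_p)\ \prod\nolimits_{q\mid\nu}N_q(x).\]

\begin{mainthm}\label{thmD}
For every cubefree $n$,
\begin{equation}\label{eq_outer}
\gnu(n)=\sum\nolimits_{a\in\mathcal{S}(n)}\ \sum\nolimits_{d\mid\mathcal{Q}(n/a)}\ \sum\nolimits_{\ell\mid n/(ad)}\gnuFF(n/(ad),\ell).
\end{equation}
For every cubefree $n$ and $\ell\mid n$, with the notation above,
\begin{equation}\label{eq_inner}
\gnuFF(n,\ell)=\begin{cases}T_1&\text{if }t=0,\\ T_2-T_1&\text{if }t=1,\\
\tfrac12(T_3+T_4)+\tfrac16(T_5+3T_6+2T_7)-2T_2&\text{if }t=2.\end{cases}
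\end{equation}
The resulting formula for $\gnu(n)$ is combinatorial.
\end{mainthm}

The sum \eqref{eq_outer} is the one in \cite[Theorem 4.11]{DJ}. Our expression \eqref{eq_inner} for its terms is different; it replaces those of \cite[Corollary 3.11, Propositions 4.7 and 4.10]{DJ} together with the lemmas that evaluate them.

The idea is to count representations of an abstract group $E\ltimes O$ instead of matrix groups; here $|E|$ divides $4$ and $O$ is abelian of odd order. We average over the automorphisms of both $E$ and $O$. The number of representations fixed by an automorphism is a linear combination of numbers of equivariant homomorphisms from $O$ to explicit modules $M$ (Lemma \ref{lem_local}). Once we restrict to injective maps, division by $|\Aut(O)|$ leaves only a count of submodules of $M$.

Describing split extensions by orbits of automorphism groups goes back to Taunt \cite{taunt}, and the weight $1/|\Aut(O)|$ is familiar from Cohen-Lenstra \cite{CL}. From \cite{DJ} we borrow the decomposition $E\ltimes O$, the average over $\Aut(E)$, and the use of sign eigenspaces; pairs of characters of $E$ also occur in \cite[Lemma A.4]{DJ}. The new steps are the average over $\Aut(O)$ and Lemma \ref{lem_local}.

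\smallskip

{\bf Structure of this paper.} Section \ref{sec_prelim} states the results we cite. Theorem \ref{thmD} is proved in Section \ref{sec_count}, and Theorems \ref{thmA}, \ref{thmB}, and \ref{thmC} in Section \ref{sec_asym}.

\section{Preliminary results}\label{sec_prelim}

\noindent The letters $p$ and $q$ denote primes, $C_m$ is cyclic of order $m$, and in $K\ltimes N$ the normal subgroup is $N$. Representations are counted up to equivalence.

\subsection{The structure of cubefree groups}
The following is due to Dietrich-Eick \cite{cf}, see in particular Theorems 9 and 11 there; a summary is given in \cite[Section 3.1]{cfisom}.

\begin{theorem}\label{thm_DE}
Let $n$ be cubefree.
\begin{itemize}
\item[\rm a)] Every group of order $n$ is a direct product $A\times L$, where $L$ is solvable and $A$ is trivial or $\mathrm{PSL}_2(p)$ with $p>3$.
\item[\rm b)] On isomorphism classes, $L\mapsto L/\Phi(L)$ is a bijection from the solvable groups of order $n$ to the solvable Frattini-free groups of the orders $n/d$ with $d\mid\mathcal{Q}(n)$.
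\item[\rm c)] Let $\ell=\prod_pp^{e_p}$ divide $n$, and let $S=\prod_pC_p^{e_p}$, so that $\Aut(S)=\prod_p\GL_{e_p}(p)$. Then $\gnuFF(n,\ell)$ equals the number of conjugacy classes of solvable subgroups of order $n/\ell$ in $\Aut(S)$.
\end{itemize}
\end{theorem}

In a), the factor $A$ is the last term of the derived series, and it is determined by its order. Hence a) and b) give \eqref{eq_outer}, and it remains to count the classes in c).

\subsection{Representations in coprime characteristic}
Let $\F$ be the algebraic closure of $\GF(p)$. The Frobenius map $\varphi$ acts on representations over $\F$ by raising matrix entries to the $p$-th power. We use three textbook facts about a finite group $K$ with $p\nmid|K|$.
\begin{itemize}
\item[(R1)] The representations of $K$ over $\F$ are semisimple, and the irreducible ones have degree dividing $|K|$; see \cite[Sections 6.5 and 15.5]{serre}.
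\item[(R2)] Extension of scalars is a bijection from the representations of $K$ over $\GF(p)$ to the $\varphi$-invariant representations over $\F$; see \cite[Chapter 9, in particular Theorem 9.21]{isaacs}.
\item[(R3)] Let $K=E\ltimes O$ with $E$ and $O$ abelian. The irreducible representations of $K$ over $\F$ correspond bijectively to the pairs $(\Omega,\lambda)$, where $\Omega$ is an $E$-orbit on $\Hom(O,\F^\times)$ and $\lambda$ is a linear character of the stabiliser $E_\chi$ of a point $\chi\in\Omega$. The representation is induced from the character $\lambda\chi$ of $E_\chi O$ and has degree $|\Omega|$; see \cite[Proposition 25 and Section 15.5]{serre}.
\end{itemize}

\section{Counting the socle complements}\label{sec_count}

\noindent In this section $n$, $\ell$, and $S$ are as in Theorem \ref{thm_DE}c), and $n/\ell=2^t\nu$ with $\nu$ odd. Since $n$ is cubefree, $p^2\mid\ell$ implies $p\nmid 2^t\nu$.

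\subsection{Reduction 1: from subgroups to modules}
We begin with a direct proof of the decomposition used in \cite[Lemma 4.3]{DJ}.

\begin{lemma}\label{lem_split}
Every $K\leq\Aut(S)$ of order $2^t\nu$ has the form $E\ltimes O$ with $|E|=2^t$ and $O$ abelian of order $\nu$. In particular, $K$ is solvable.
\end{lemma}
\begin{proof}
Having an abelian normal $2$-complement is inherited by direct products and by subgroups. So it suffices to prove this property for the projection $U$ of $K$ into a factor $\GL_2(p)$; here $p\nmid|U|$. Let $P$ be a Sylow $2$-subgroup of $U$. Then $N_U(P)/C_U(P)$ is a subgroup of odd order of $\Aut(P)$, so it is trivial if $P$ is cyclic. If $P\cong C_2^2$, then $P$ is diagonalisable and so contains the central involution $-1$. Automorphisms of order $3$ of $P$ fix no involution, so again $N_U(P)=C_U(P)$. By Burnside's transfer theorem \cite[(10.1.8)]{rob}, the group $U$ has a normal $2$-complement. By (R1), this complement is diagonalisable over $\F$, hence abelian.
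\end{proof}

Let $k\mid 2^t$. A \emph{triple of level $k$} is $(E,O,V)$, where $E$ is a group of order $k$ acting on an abelian group $O$ of order $\nu$, and $V$ is a module for $K=E\ltimes O$ such that $V\cong S$ as a group and $O$ acts faithfully on $V$. An isomorphism of triples consists of three group isomorphisms that respect the actions. Let $R_k$ be the number of isomorphism classes of triples of level $k$.

\begin{lemma}\label{lem_faithful}
For $t=0,1,2$, the number $\gnuFF(n,\ell)$ equals $R_1$, $R_2-R_1$, $R_4-2R_2$, respectively.
\end{lemma}
\begin{proof}
Call a triple faithful if all of $K$ acts faithfully on $V$, and let $f_k$ count the faithful triples of level $k$. A faithful triple of level $2^t$ determines a conjugacy class of subgroups of order $2^t\nu$ in $\Aut(S)$. By Lemma \ref{lem_split}, every class arises. It determines the triple up to isomorphism, because $O$ is unique in $K$ and $E$ is unique up to conjugacy. Thus $\gnuFF(n,\ell)=f_{2^t}$.

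In any triple, the kernel $Z$ of $K$ on $V$ meets $O$ trivially. So $Z$ is a normal $2$-subgroup; it lies in $E$ and centralises $O$. The triple is therefore obtained from the faithful triple $(E/Z,O,V)$ by letting $E$ act through $E\to E/Z$. Now $E$ maps onto every group whose order properly divides $|E|$, and this map is unique up to $\Aut(E)$. Hence, for each $E$, the non-faithful triples correspond bijectively to the faithful triples of smaller level. As there are two groups of order $4$, we get $R_1=f_1$, $R_2=f_2+f_1$, and $R_4=f_4+2(f_2+f_1)$.
\end{proof}

\subsection{Reduction 2: averaging over automorphisms}
Fix $E$ of order $k$ and $\beta\in\Aut(E)$. Let $\Gamma=\langle\gamma\rangle\ltimes E$, where $\gamma$ has infinite order and acts on $E$ as $\beta$. If $O$ is a $\Gamma$-module of order dividing $\nu$, then $\gamma$ acts as an automorphism on $K=E\ltimes O$. Let $I(O)$ be the number of $\gamma$-invariant isomorphism classes of $K$-modules $V$ with underlying group $S$ on which $O$ acts faithfully. Define
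\begin{equation}\label{eq_T}
T(E,\beta)=\sum_{O}\frac{1}{|\Aut(O)|}\ \sum_{\text{$\Gamma$-actions on $O$}}I(O),
\end{equation}
where $O$ runs over the isomorphism types of abelian groups of order $\nu$.

\begin{lemma}\label{lem_average}
We have $R_k=\sum_E|\Aut(E)|^{-1}\sum_{\beta\in\Aut(E)}T(E,\beta)$, where $E$ runs over the isomorphism types of groups of order $k$.
\end{lemma}
\begin{proof}
Fix the groups $E$ and $O$. Consider the pairs consisting of an action of $E$ on $O$ and an isomorphism class of modules $V$ completing it to a triple. The group $\Aut(E)\times\Aut(O)$ permutes these pairs, and its orbits are the isomorphism classes of triples. An element $(\beta,\alpha)$ fixes the action of $E$ on $O$ exactly when $\gamma\mapsto\alpha$ extends it to an action of $\Gamma$. In that case it fixes the pair exactly when the class of $V$ is $\gamma$-invariant. Now apply the Cauchy-Frobenius Lemma.
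\end{proof}

\subsection{The invariant representations}
We keep $E$, $\beta$, and a $\Gamma$-module $O$ of order dividing $\nu$, and we fix a prime $p\mid\ell$.

\begin{notation}\label{not_signs}
a) Let $s$ be the number of $\beta$-invariant homomorphisms $E\to\{\pm1\}$. Then there are $2s$ homomorphisms $\varepsilon_1,\ldots,\varepsilon_{2s}\colon\Gamma\to\{\pm1\}$. We number them so that $\varepsilon_1$ is trivial and $\varepsilon_2$ is the other one that is trivial on $E$. Write $C_m(j)$ for $C_m$ with $\Gamma$ acting through $\varepsilon_j$, where $-1$ acts by inversion, and put
\[M_p(\ast)=C_{p-1}(1),\qquad M_p(\sigma,j)=C_{p-1}(1)\times C_{p-\sigma}(j).\]

b) Write $\hat G=\Hom(G,\F^\times)$. The group $\Pi=\langle\varphi\rangle\times\Gamma$ acts on $\hat E$, $\hat O$, and $\hat K$. Its homomorphisms $\eta$ to $\{\pm1\}$ correspond to the labels $(\sigma,j)$ via $\eta(\varphi)=\sigma$ and $\eta|_\Gamma=\varepsilon_j$. An ordered pair $(y,z)$ of characters \emph{has type $(\sigma,j)$} if each $\pi\in\Pi$ maps it to $(y,z)$ when $\eta(\pi)=1$, and to $(z,y)$ when $\eta(\pi)=-1$.

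c) Let $b$ be the number of $\Pi$-fixed elements of $\hat E$. For $j\leq2$, let $b_{\sigma,j}$ be the number of pairs of type $(\sigma,j)$ in $\hat E$.
\end{notation}

These are the numbers in Table \ref{tab}. Indeed, $b$ counts the $\lambda\in\hat E$ with $\lambda^p=\lambda=\lambda\circ\beta$, and $b_{+,1}=b^2$. A pair of one of the other three types is determined by its first entry $\lambda$. Since $\lambda^{p^2}=\lambda$ always holds, we have
\[b_{+,2}=|\{\lambda:\lambda^p=\lambda=\lambda\circ\beta^2\}|,\quad
b_{-,1}=|\{\lambda:\lambda\circ\beta=\lambda\}|,\quad
b_{-,2}=|\{\lambda:\lambda\circ\beta=\lambda^p\}|.\]
The entries are now read off from $\hat E\cong E$ for odd $p$, and from $\hat E=1$ for $p=2$.

\begin{lemma}\label{lem_local}
The number of $\gamma$-invariant representations of $K=E\ltimes O$ of degree $e_p$ over $\GF(p)$ is
\[\sum\nolimits_{x_p}w_p(x_p)\,\big|\Hom_\Gamma(O,M_p(x_p))\big|,\]
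where $x_p$ runs over the possible labels of $p$.
\end{lemma}
\begin{proof}
Put $h(x_p)=|\Hom_\Gamma(O,M_p(x_p))|$.

{\bf(1)} \emph{Characters.} Let $\eta$ correspond to $(\sigma,j)$. A character $v\in\hat O$ satisfies $v^\pi=v^{\eta(\pi)}$ for all $\pi\in\Pi$ if and only if it takes values in the $(p-\sigma)$-th roots of unity and is a $\Gamma$-homomorphism $O\to C_{p-\sigma}(j)$. In particular, $\Pi$ has $h(\ast)$ fixed points on $\hat O$. As $|\hat O|$ is odd, each pair in $\hat O$ can be written uniquely as $(uv,uv^{-1})$. It has type $(\sigma,j)$ if and only if $u^\pi=u$ and $v^\pi=v^{\eta(\pi)}$ for all $\pi$. So $\hat O$ has exactly $h(\sigma,j)$ pairs of type $(\sigma,j)$.

We have $\hat K=\hat E\times\hat O^E$, where $\hat O^E$ is the group of $E$-fixed characters. Thus $\Pi$ has $b\,h(\ast)$ fixed points on $\hat K$, which proves the lemma for $e_p=1$. Now let $e_p=2$, so $p\nmid|K|$. By (R2), we must count the representations of degree $2$ over $\F$ that are invariant under $\varphi$ and $\gamma$.

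{\bf(2)} \emph{Reducible representations.} By (R1), these are the $\Pi$-invariant multisets $\{y,z\}$ in $\hat K$. For $j\leq2$, the pairs of type $(\sigma,j)$ in $\hat O$ lie in $\hat O^E$, so $\hat K$ has $b_{\sigma,j}h(\sigma,j)$ pairs of this type. Add these four numbers. An invariant multiset with $y\neq z$ is counted twice, since it has two orderings and one type. Each of the $b\,h(\ast)$ invariant multisets with $y=z$ is counted four times, once for each type. The number of invariant multisets is therefore
\[\tfrac12\sum\nolimits_{\sigma}\sum\nolimits_{j\leq2}b_{\sigma,j}\,h(\sigma,j)\ -\ b\,h(\ast).\]

{\bf(3)} \emph{Irreducible representations.} By (R3), these are given by $(\Omega,\lambda)$ with $|\Omega|=2$. The stabiliser $E_\chi$ has order $k/2\leq2$. So there are $k/2$ choices for $\lambda$, and each is fixed by $\varphi$ and $\gamma$ whenever $\Omega$ is. The two orderings of the invariant orbits $\Omega$ are precisely the pairs $(y,z)$ in $\hat O$ with $y\neq z$ that have a type $(\sigma,j)$ with $\varepsilon_j|_E\neq1$, that is, with $j\geq3$. This type is unique, and for each type there are $h(\ast)$ pairs with $y=z$ to discard. We obtain
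\[\tfrac k4\sum\nolimits_{\sigma}\sum\nolimits_{j\geq3}\big(h(\sigma,j)-h(\ast)\big)\]
representations. This sum has $4(s-1)$ terms, so adding (2) and (3) gives the weights $w_p$.
\end{proof}

\subsection{The main formula: Theorem \ref{thmD}}
For a labelling $x$, put $w(x)=\prod_{p\mid\ell}w_p(x_p)$ and $M(x)=\prod_{p\mid\ell}M_p(x_p)$.

\begin{lemma}\label{lem_T}
If $(E,\beta)$ belongs to row $i$ of Table \ref{tab}, then $T(E,\beta)=T_i$.
\end{lemma}
\begin{proof}
{\bf(1)} A $K$-module is the direct sum of its Sylow subgroups. By Lemma \ref{lem_local}, there are thus $\sum_xw(x)|\Hom_\Gamma(O,M(x))|$ classes of $\gamma$-invariant modules with underlying group $S$. Sort both the modules and the homomorphisms by their kernels in $O$, which are $\Gamma$-submodules $Z$. Writing $\Inj_\Gamma$ for the set of injective $\Gamma$-homomorphisms, we get
\[\sum\nolimits_ZI(O/Z)=\sum\nolimits_Z\sum\nolimits_xw(x)\,|\Inj_\Gamma(O/Z,M(x))|.\]
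This holds for all $\Gamma$-modules $O$ of order dividing $\nu$, so induction on $|O|$ shows that
\[I(O)=\sum\nolimits_xw(x)\,|\Inj_\Gamma(O,M(x))|.\]

{\bf(2)} Insert this into \eqref{eq_T}. An injective group homomorphism $O\to M(x)$ is equivariant for exactly one $\Gamma$-action on $O$ if its image is a submodule, and for none otherwise. Each submodule of order $\nu$ is isomorphic to exactly one of the groups $O$, and is then the image of $|\Aut(O)|$ injections. Hence
\[T(E,\beta)=\sum\nolimits_xw(x)\cdot|\{\text{submodules of $M(x)$ of order $\nu$}\}|.\]

{\bf(3)} Such a submodule is chosen independently in the Sylow $q$-subgroup of $M(x)$ for each $q\mid\nu$. Write that Sylow subgroup as $W_1\times\cdots\times W_{2s}$, where $\Gamma$ acts on $W_j$ through $\varepsilon_j$. Since $q$ is odd and $\Gamma$ acts through an elementary abelian $2$-group, every submodule is the product of its eigenspaces. So the submodules are exactly the products of arbitrary subgroups of the $W_j$.

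By construction, $W_j$ is a product of $r_j$ nontrivial cyclic groups, of which $r_j'$ have order at least $q^2$. It therefore has $[r_j]$ subgroups $C_q$, and $[r_j][r_j-1]/(q+1)$ subgroups $C_q^2$, and
\[(q^{r_j+r_j'}-q^{r_j})/(q^2-q)=q^{r_j-1}[r_j']\]
subgroups $C_{q^2}$. A submodule of order $q$ lies in one $W_j$. A submodule of order $q^2$ either lies in one $W_j$ or is a product of subgroups of order $q$ in two of them. This gives $N_q(x)$ choices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
We obtained \eqref{eq_outer} from Theorem \ref{thm_DE}. The group $\Aut(C_4)$ has order $2$, and $\Aut(C_2^2)$ has $1$, $3$, $2$ elements of order $1$, $2$, $3$, respectively. Lemmas \ref{lem_average} and \ref{lem_T} thus yield, for the levels dividing $2^t$,
\[R_1=T_1,\qquad R_2=T_2,\qquad R_4=\tfrac12(T_3+T_4)+\tfrac16(T_5+3T_6+2T_7).\]
Now \eqref{eq_inner} follows from Lemma \ref{lem_faithful}. Apart from arithmetic and Table \ref{tab}, the formula only asks whether $p(p^2-1)/2$ divides $n$, and whether $q$, $q^2$ (if $q^2\mid\nu$), or $4$ (if $t=2$) divides $p\pm1$. So it is combinatorial.
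\end{proof}

\begin{example}
Let $\ell=p^2$, and let $\nu=q$ be an odd prime dividing $p-1$. Then $N_q$ is $q+1$ for the label $(+,1)$, is $2$ for the other labels $(+,j)$, and is $1$ otherwise. Hence
\[T_1=\tfrac12\big((q+1)+2+1+1\big)-1,\qquad T_2=2(q+1)+2+1+1+\tfrac12(2+2+1+1)-4.\]
So $\GL_2(p)$ has $T_1=(q+3)/2$ classes of subgroups of order $q$, and $T_2-T_1=(3q+7)/2$ classes of order $2q$. Both values agree with \cite[Section 3]{eick}. As a larger check, which uses all seven rows, an evaluation by hand gives $\gnu(44100)=3093$, the value reported in \cite[Section 6.3]{DJ}.
\end{example}

\begin{remark}
If $n$ is squarefree, then there is only one labelling, and $T_1=\prod_{q\mid\nu}[c(q)]$ and $T_2=2^{c(2)}T_1$. Thus Theorem \ref{thmD} becomes H\"older's formula \eqref{eq_holder}. As in \cite{DJ}, one can also prescribe the isomorphism type of $O$, since the proof treats each type separately. For $q^2\mid\nu$, keep only the terms $q^{r_j-1}[r_j']$ of $N_q$ if the Sylow $q$-subgroup of $O$ is cyclic, and only the other terms if it is not.
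\end{remark}

\section{Bounds: Theorems \ref{thmA}, \ref{thmB}, and \ref{thmC}}\label{sec_asym}

\noindent By Theorem \ref{thm_DE} and Lemma \ref{lem_split}, a solvable group of cubefree order $n$ is determined by a divisor $d\mid\mathcal{Q}(n)$ and a triple $(E,O,V)$ with $n=d\,|E|\,|O|\,|V|$. We choose these data in stages. First we distribute the prime factors of $n$ among the four numbers. Then we choose $E$, then the Sylow subgroups of $O$ as $E$-modules, and finally the Sylow subgroups of $V$ as modules for $K=E\ltimes O$.

For odd $p$, there are at most $4$ choices for an $E$-module of order $p$. For order $p^2$ there are at most $14$: at most $4$ cyclic ones and, by (R1) and (R2), at most $10$ elementary abelian ones. Suppose that every $K$ that occurs has at most $u_e$ representations of degree $e$ over $\GF(p)$, where for $e=2$ we may assume $p\nmid|K|$. Summing over the distributions, the number of solvable groups of order $n$ is at most $\prod_{p\mid n}B_p$, where for odd $p$
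\begin{equation}\label{eq_B}
B_p=\begin{cases}u_1+4&\text{if }p^2\nmid n,\\ u_2+4u_1+14+(u_1+4)&\text{if }p^2\mid n.\end{cases}
\end{equation}
The bracket accounts for $p\mid d$. We can take $B_2=2$ if $4\nmid n$. If $4\mid n$, then we can take $B_2=10$: there are two choices with $2\mid d$, two with $|E|=4$, one with $|E|=2$ and $|V|$ even, and at most five with $4\mid|V|$. In the last case $K=O$, and a nontrivial representation in $\GL_2(2)$ is a conjugate pair formed from the at most eight characters of order $3$.

\begin{proof}[Proof of Theorem \ref{thmA}]
If $G$ has cubefree order, then $|\Hom(G,C_m)|$ is cubefree and has only prime factors dividing $m$, so it is at most $m^2$. Let $p$ be odd. We can thus take $u_1=u=(p-1)^2$. Since $|O|$ is odd and $8\mid p^2-1$, the number $y=|\Hom(O,C_{p^2-1})|$ of $\varphi^2$-fixed characters of $O$ is less than $p^4/64$.

By (R1)--(R3), a representation of degree $2$ over $\GF(p)$ is given by two $\varphi$-fixed linear characters, or by two linear characters interchanged by $\varphi$, or by $(\Omega,\lambda)$ with $\Omega$ a $\varphi$-invariant orbit of length $2$. These cases contribute at most $u(u+1)/2$, $2y$, and $y$, respectively. So we can take $u_2=u(u+1)/2+3p^4/64$. Note that $u+5\leq p^2$. Hence \eqref{eq_B} gives $B_p<p^2$ if $p^2\nmid n$, and otherwise
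\[B_p=\tfrac12u^2+\tfrac{11}2u+18+\tfrac3{64}p^4<\tfrac34(u+5)^2+\tfrac3{64}p^4<p^4.\]
Thus there are fewer than $n^2$ solvable groups of order $n>1$, and at most $\frac{10}{16}n^2$ if $4\mid n$. By Theorem \ref{thm_DE}a), nonsolvable groups occur only if $4\mid n$, and their number is at most $\sum_{a\geq60}(n/a)^2<n^2/59$. The claim follows.
\end{proof}

Below, $\omega(n)$ is the number of distinct prime divisors of $n$; recall that $2^{\omega(n)}=n^{o(1)}$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $X$ be large and $Y=(\log X)^2$. The number of $n\leq X$ divisible by primes $q>Y$ and $p=jq\pm1$ is at most
\[\sum\nolimits_{q>Y}\sum\nolimits_{j\leq X}4X/(jq^2)=O(X\log X/Y)=o(X).\]
By Hardy-Ramanujan \cite{HR}, only $o(X)$ integers $n\leq X$ have $\omega(n)>2\log\log X$. Discard both sets and all $n\leq\sqrt X$. The cubefree integers have positive density, so almost all cubefree $n\leq X$ remain; consider such an $n$.

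In a triple belonging to a divisor of $n$, the group $O$ acts faithfully on $V$. So each prime $q\mid|O|$ divides $p\pm1$ for some $p\mid n$, and therefore $q\leq Y$. Thus $|K|\leq m=4Y^{2\omega(n)}$. As $K$ has at most $m$ irreducible representations over $\F$, we can take $u_1=m$ and $u_2=m^2$, and then every $B_p\leq4m^2$. Since $|\mathcal{S}(n)|\leq\omega(n)+1$, we conclude that
\[\log\gnu(n)=O(\omega(n)^2\log Y)=O((\log\log n)^3).\qedhere\]
\end{proof}

The last proof uses the construction of \cite[Proposition 5.3]{DJ}.

\begin{proof}[Proof of Theorem \ref{thmC}]
Erd\H{o}s-Murty-Murty \cite{EMM} proved that $\gnu(N)\geq N^{1-o(1)}$ along an infinite sequence of squarefree $N$. For odd squarefree $N$, formula \eqref{eq_holder} gives $\gnu(2N)\leq2^{\omega(N)}\gnu(N)$, so we may assume that all $N$ in the sequence are odd. Let $\ell\mid N$ index the largest summand $H$ in \eqref{eq_holder}; then $H\geq2^{-\omega(N)}\gnu(N)$.

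Let $D$ be the group of diagonal elements of $\prod_{p\mid\ell}\GL_2(p)$. For $q\mid N/\ell$, it has $q$-rank $2c(q)\geq2$, so it contains at least $q^{4c(q)-4}\geq([c(q)]/2)^4$ subgroups $C_q^2$. Hence $D$ has at least $16^{-\omega(N)}H^4$ subgroups of order $(N/\ell)^2$. Equivalent diagonal representations have the same diagonal characters up to order. So conjugate subgroups of $D$ differ only by swapping the two diagonal entries in some factors, and each class contains at most $2^{\omega(N)}$ of them. By Theorem \ref{thm_DE}c), the cubefree integer $n=N^2$ satisfies
\[\gnu(n)\geq\gnuFF(N^2,\ell^2)\geq2^{-9\omega(N)}\gnu(N)^4\geq n^{2-o(1)}.\qedhere\]
\end{proof}

\end{document}
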